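\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{coro}[subsection]{Corollary}
\newtheorem{lemm}[subsection]{Lemma}
\newtheorem{defn}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{nota}[subsection]{Notations}

\def\G{{\mathcal G}}
\def\D{{\mathcal D}}
\def\I{{\mathcal I}}
\def\KK{\boldsymbol{K}}
\def\LL{\boldsymbol{L}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\mo{{\mathfrak o}}
\def\mm{{\mathfrak m}}
\def\al{\alpha}
\def\eps{\varepsilon}
\def\ra{\rightarrow}
\def\ord{{\rm ord}}
\def\dv{{\rm div}}
\def\Hom{{\rm Hom}}
\def\Pic{{\rm Pic}}
\def\NS{{\rm NS}}
\def\perf{{\rm perf}}

\title[Function fields of surfaces]{A short reconstruction of function fields of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

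\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bogomolov and Tschinkel that
commuting pairs in the abelianized pro-$\ell$ Galois group determine the
function field of a surface over $\overline{\mathbb F}_p$, up to purely
inseparable extensions.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $\ell$ be a prime and $k$ an algebraic closure of a finite field of
characteristic $p\neq\ell$. For a function field $K/k$, that is, a finitely
generated extension, let $\G_K$ be the maximal pro-$\ell$-quotient of its
absolute Galois group, and put
$$
\G^a_K=\G_K/[\G_K,\G_K],\qquad \G^c_K=\G_K/[[\G_K,\G_K],\G_K].
$$
Two elements of $\G^a_K$ {\em commute} if their preimages in $\G^c_K$ do.
A subgroup is {\em liftable} if its elements commute pairwise. The {\em fan}
$\Sigma_K$ consists of the maximal liftable subgroups which are not
topologically cyclic. We prove

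\begin{Theo}
\label{thm:main}
Let $k,k'$ be algebraic closures of finite fields of characteristics
$p,p'\neq\ell$. Let $K/k$ be the function field of a surface, $L/k'$ any
function field, and
$$
\Phi\,:\,\G^a_K\ra\G^a_L
$$
an isomorphism of pro-$\ell$-groups which maps $\Sigma_K$ onto $\Sigma_L$.
Then, for some $\eps\in\Z_\ell^*$, the map $\eps\Phi$ is induced by an
isomorphism of perfect closures $K^{\perf}\simeq L^{\perf}$. In particular,
$L$ is isomorphic to a finite purely inseparable extension of $K$.
\end{Theo}

\noindent
The last assertion is the main theorem of Bogomolov and Tschinkel
\cite{BT03}. It is stated there for $p,p'\neq 2$ and surfaces with
$\Pic=\NS$; we need neither restriction. The theorem, which belongs to the
program of \cite{B91}, is known without these restrictions and in higher
dimensions (see \cite{BT08}, \cite{BT11} and \cite{P12}). Only the proof is
new.

The proof in \cite{BT03} rests on the main theorem of \cite{BT02}, an
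analysis of $\ell$-adic divisors with infinite support, and the fundamental
theorem of projective geometry. Two recent preprints treat all dimensions
$\ge 2$ and all algebraically closed ground fields, which we do not attempt.
The first \cite{OA1} uses the Merkurjev--Suslin theorem, the valuation theory
of alternating pairs, and Pop's theorems on residual curves and decomposition
graphs. The second \cite{OA2} works modulo $\ell$ and uses alternating pairs
and Pop's density theorem. Both recover one-dimensional subfields by bounding
degrees of supports and studying an incidence variety.

We quote none of these results. Our tools are Kummer theory, Tsen's theorem
and classical facts about curves, surfaces and valuations. The argument has
three parts.
\begin{itemize}
\item Two computations (Section~\ref{sect:rigid}) give all that is needed
about commuting pairs. They show that $\Phi$ matches divisorial valuations.
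\item The curves on a model of $L$ which are contracted on a model of $K$ go
to {\em finitely many} points (Lemma~\ref{lemm:finite}). A general fiber of a
fibration misses these points, so infinite supports never have to be studied.
It follows that $\Phi$ matches pencils and induces bijections $k\ra k'$
between their members.
\item Comparing the pencils $x$, $y$ and $xy$ shows that these bijections are
multiplicative. Replacing $x$ by $1-x$ shows that they are additive
(Section~\ref{sect:proof}).
\end{itemize}

Several ideas are borrowed. Viewing a commuting pair as a map to a plane which
preserves collinearity is due to Bogomolov and Tschinkel \cite{BT02}, and
Proposition~\ref{prop:pair} is modeled on the argument of Topaz \cite{T17}.
Proposition~\ref{prop:rigid} is a case of the theory of rigid elements
\cite{W81}, \cite{AEJ}, with a proof adapted to our coefficients. Limits of
divisorial inertia elements were studied by Pop \cite{P10}. The Hurwitz
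formula is used to control rational curves in \cite[Section~10]{BT03}; see
also \cite[Section~6]{BT11}. The closest work to our last section is
\cite{OA2}, which also uses quotients of local parameters and transports
algebraic relations by evaluating at blowups, but finds the field operations
from additive triples. We have not seen Lemma~\ref{lemm:finite}, or Steps 1
and 2 of Section~\ref{sect:proof}, elsewhere.

\section{Fields and surfaces}
\label{sect:basic}

Here we list the geometric facts that will be used.

\begin{nota}
In what follows, $F/k$ is an arbitrary function field and $K/k$ is the
function field of a surface. A {\em model} of $K$ is a smooth projective
surface $X$ with $k(X)=K$. Points are closed, and curves are reduced and
irreducible. Subfields contain $k$. ``Almost all'' means all but finitely
many. Since $k^*$ is torsion, all valuations are trivial on $k$. A valuation
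of $K$ is {\em divisorial} if its residue field has transcendence degree one
over $k$.
\end{nota}

\begin{itemize}
\item[(F1)] Models exist \cite{L78}. A rational map from a model to a
projective curve becomes a morphism after finitely many blowups of points.
\item[(F2)] A nontrivial valuation of $K$ which is not divisorial has residue
field $k$ and a value group of rational rank $\le 2$. A divisorial valuation
is discrete, and we normalize its value group to be $\Z$. On a model, either
it equals $\ord_C$ for a curve $C$, or its center is a point. In the second
case it becomes $\ord_C$ for an exceptional curve $C\simeq\P^1$ after finitely
many blowups of points \cite{A56}.
\item[(F3)] (Bertini) If $V\ra B$ is a surjective morphism from a normal
projective surface to a smooth curve, and $k(B)$ is algebraically closed in
$k(V)$, then almost all fibers are irreducible \cite[9.7.7]{EGA}.
\item[(F4)] A numerically trivial divisor on a model has a nonzero principal
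multiple. Indeed, such divisor classes are the $k$-points of a group scheme of
finite type \cite[Section~9.6]{K05}, and $k$ is a union of finite fields.
\end{itemize}

As in \cite{BT03}, an element $x\in K\setminus k$ is called {\em generating}
if $k(x)$ is algebraically closed in $K$.

\begin{lemm}
\label{lemm:gener}
Let $s,t$ be local parameters at a point $q$ of a model, and put $y=s/t$. Let
$f\in K$ be regular and nonzero at $q$. Then $y$ and $fy$ are generating. If
$f\notin k$, then $f$ and $y$ are algebraically independent. In particular,
the generating elements generate the group $K^*$.
\end{lemm}

\begin{proof}
Let $\nu$ be the order along the exceptional curve of the blowup of $q$. Its
residue field is $k(\bar y)$, and $fy$ has residue $f(q)\bar y$. So $\nu$ is
trivial on $k(fy)$, hence on the algebraic closure $E$ of $k(fy)$ in $K$.
Reduction embeds $E$ in $k(\bar y)$ and already maps $k(fy)$ onto this field.
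Thus $E=k(fy)$; the case $f=1$ gives the claim for $y$. If $f\notin k$, then
$\nu(f-f(q))>0$ shows that $f\notin k(y)$, so $f$ is transcendental over
$k(y)$. Finally, any $f\in K^*$ is regular and nonzero at some $q$, and
$f=(fy)/y$.
\end{proof}

\section{Galois groups}
\label{sect:gal}

The group $F^*/k^*$ is free abelian, since it embeds in the group of divisors
of a normal projective variety. It is therefore a subgroup of the torsion free
$\Z_\ell$-module
$$
\hat F^*:=\varprojlim F^*/(F^*)^{\ell^n},
$$
which we write multiplicatively. We have
$\hat F^*/(\hat F^*)^{\ell^n}=F^*/(F^*)^{\ell^n}$. If $E$ is algebraically
closed in $F$, then $\hat E^*\subset\hat F^*$.

Fix an isomorphism $\Z_\ell(1)\simeq\Z_\ell$. Kummer theory gives
$$
\G^a_F=\Hom(F^*,\Z_\ell)=\Hom_{\Z_\ell}(\hat F^*,\Z_\ell),
$$
with the topology of pointwise convergence, and $\hat F^*$ is the continuous
dual of $\G^a_F$. Every $\mu\in\G^a_F$ vanishes on $k^*$. An element
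$f\in F^*$ is an $\ell$-th power iff $\mu(f)\in\ell\Z_\ell$ for all $\mu$.
The map $\Phi$ of Theorem~\ref{thm:main} corresponds to an isomorphism
$$
\varphi\,:\,\hat K^*\ra\hat L^*,\qquad \Phi(\mu)(\varphi(f))=\mu(f).
$$

The commutator in $\G^c_F$ induces an alternating $\Z_\ell$-bilinear map on
$\G^a_F$. So the elements commuting with $\mu$ form a submodule $Z(\mu)$, its
{\em centralizer}. Linearly dependent elements always commute, since one is a
multiple of the other. By Zorn's lemma, two independent elements commute iff
they lie in a common member of the fan. Hence
{\em $\Phi$ and $\Phi^{-1}$ preserve commutation}. This is our only use of the
hypothesis on fans.

\begin{lemm}
\label{lemm:tsen}
If $\mu,\tau\in\G^a_F$ commute and $E\subset F$ is one-dimensional, then
$$
\mu(f)\tau(g)=\mu(g)\tau(f)\quad\text{for all } f,g\in E^*.
$$
\end{lemm}

\begin{proof}
By Tsen's theorem, $\G_E$ is a free pro-$\ell$-group
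\cite[I.4.2, II.3.3]{S}. So the homomorphism $(f,g):\G_E\ra\Z_\ell^2$ lifts to
the group of upper unitriangular $3\times 3$ matrices over $\Z_\ell$. The
composite of this lift with $\G_F\ra\G_E$ factors through $\G^c_F$. It sends
the commutator of preimages of $\mu,\tau$ to the matrix with corner entry
$\mu(f)\tau(g)-\mu(g)\tau(f)$.
\end{proof}

\begin{lemm}
\label{lemm:rank}
If $F/k$ has transcendence degree $n$, then $\G^a_F$ has a liftable subgroup
of rank $n$.
\end{lemm}

\begin{proof}
Local parameters $t_1,\dots,t_n$ at a smooth point embed $F$ in
$k((t_1))\cdots((t_n))$. The pro-$\ell$ Galois group of the latter field is
$\Z_\ell^n$, dual to $t_1,\dots,t_n$. Take its image in $\G^a_F$.
\end{proof}

\section{Valuations}
\label{sect:val}

\begin{nota}
For a valuation $\nu$ of $F$, with ring $\mo_\nu$ and maximal ideal $\mm_\nu$,
put
$$
\I^a_\nu=\{\mu\,|\,\mu(\mo_\nu^*)=0\}\ \subset\
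\D^a_\nu=\{\mu\,|\,\mu(1+\mm_\nu)=0\}\ \subset\ \G^a_F.
$$
Residue fields of valuations of $K$, resp. $L$, are written $\KK_\nu$, resp.
$\LL_\nu$. A valuation with values in $\Z$ is itself an element of $\G^a_F$.
\end{nota}

\begin{lemm}
\label{lemm:val}
Let $\nu$ be a nontrivial valuation of $K$.
\begin{itemize}
\item[(1)] If $\nu$ is not divisorial, then $\D^a_\nu=\I^a_\nu$ has rank
$\le 2$.
\item[(2)] If $\nu$ is divisorial, then $\I^a_\nu=\Z_\ell\nu$, and restriction
to units gives $\D^a_\nu/\I^a_\nu=\G^a_{\KK_\nu}$, which has infinite rank.
Every nonzero $\mu\in\I^a_\nu$ has centralizer $\D^a_\nu$.
\item[(3)] If $\nu_1\neq\nu_2$ are divisorial, then
$\D^a_{\nu_1}\cap\D^a_{\nu_2}=0$.
\end{itemize}
\end{lemm}

\begin{proof}
(1) follows from (F2), since $\mo_\nu^*=k^*(1+\mm_\nu)$.

(2) The first sentence follows from
$K^*/(1+\mm_\nu)\simeq\Z\times\KK_\nu^*$. The completion of $K$ is
$\KK_\nu((\pi))$. Its maximal pro-$\ell$-extension is the compositum of that
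of $\KK_\nu$ and of the $\ell$-power roots of $\pi$, so it has group
$\Z_\ell\times\G_{\KK_\nu}$. This group maps onto $\D^a_\nu$, and its central
factor $\Z_\ell$ maps onto $\I^a_\nu$. Hence $\D^a_\nu\subset Z(\mu)$.
Conversely, let $\tau\in Z(\mu)$ and $0\neq t\in\mm_\nu$. Then $\mu(t)\neq 0$
and $\mu(1+t)=0$, so $\tau(1+t)=0$ by Lemma~\ref{lemm:tsen}.

(3) By weak approximation, $K^*=(1+\mm_{\nu_1})(1+\mm_{\nu_2})$.
\end{proof}

Let $\nu$ be divisorial and $f\in\mo_\nu^*$. By (2), $\D^a_\nu$ kills $f$ if
the residue of $f$ is constant, and $\D^a_\nu$ maps $f$ into $\ell\Z_\ell$ iff
this residue is an $\ell$-th power.

\begin{lemm}
\label{lemm:genus}
A smooth projective curve $B$ is rational iff the elements $\ord_q$, $q\in B$,
topologically generate $\G^a_{k(B)}$.
\end{lemm}

\begin{proof}
They generate iff every function all of whose orders are divisible by $\ell$
is an $\ell$-th power. Such functions, modulo $\ell$-th powers, form the group
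$\Pic(B)[\ell]\simeq(\Z/\ell)^{2{\mathsf g}(B)}$.
\end{proof}

\begin{lemm}
\label{lemm:ufd}
Let $\mm_q$ be the maximal ideal at a point $q$ of a model, and let
$\mu\in\G^a_K$ vanish on $1+\mm_q$. If $f\in\hat K^*$ satisfies
$\ord_C(f)\in\ell^n\Z_\ell$ for all curves $C$ through $q$, then
$\mu(f)\in\ell^n\Z_\ell$. In particular, if all these orders vanish, then
$\mu(f)=0$.
\end{lemm}

\begin{proof}
We may assume that $f\in K^*$. The local ring at $q$ is factorial, so
$f\in k^*(1+\mm_q)(K^*)^{\ell^n}$.
\end{proof}

The lemma applies to every $\mu\in\D^a_\nu$ when $\nu$ has center $q$.

\section{Rigid maps}
\label{sect:rigid}

This section contains the two computations which lead from commuting pairs to
valuations.

\begin{defn}
An element $\mu\in\G^a_F$ is {\em rigid} if
$$
\mu(t)\neq 0\ \Longrightarrow\ \mu(1+t)\in\{0,\mu(t)\}.
$$
Equivalently, $\mu(f+g)\in\{\mu(f),\mu(g)\}$ whenever $\mu(f)\neq\mu(g)$.
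\end{defn}

Elements of $\I^a_\nu$ are rigid, for every $\nu$. Rigidity is unaffected by a
nonzero scalar factor. It is preserved under limits, because it is expressed
by the equations $\mu(t)\mu(1+t)(\mu(1+t)-\mu(t))=0$, $t\neq 0,-1$.

\begin{prop}
\label{prop:rigid}
If $\mu\in\G^a_F$ is rigid and nonzero, then there is a nontrivial valuation
$\nu$ of $F$ with $\mu\in\I^a_\nu$ and $Z(\mu)\subset\D^a_\nu$.
\end{prop}

\begin{proof}
Put
$$
M=\{t\in F^*\,|\,\mu(t)\neq 0,\ \mu(1+t)=0\}.
$$
By rigidity, if $\mu(t)\neq 0$ then $t\in M$ or $t^{-1}\in M$. Let
$U\subset F^*$ be the group generated by $1+M$. Let $A$ be the set of finite
sums of elements of $M$. It is an additive group, since $p>0$.

We first show that $UM=M$. For $s,t\in M$ we have
$$
1+s+t=(1+s)+t=(1+t)+s=(1+s)(1+t)-st.
$$
Suppose that $c:=\mu(1+s+t)$ is nonzero. The first two decompositions give
$c=\mu(t)=\mu(s)$. Then $\mu(st)=2c\neq 0$, and the third gives $c=2c$, which
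is absurd. So $c=0$, which means that $t/(1+s)\in M$. The set $1+M$ is closed
under inversion, since $(1+s)^{-1}=1-s/(1+s)$ and $-s/(1+s)\in M$. Hence
$UM=M$.

The identities $u+t=u(1+t/u)$ and $st=(1+s)t-t$, for $u\in U$ and $s,t\in M$,
now give
$$
1+A\subset U\quad\text{and}\quad AA\subset A.
$$
In particular, $-1\notin A$. So $A$ is a proper ideal of the ring
$\mo=\{f\in F\,|\,fA\subset A\}$.

We claim that $f\in A$ whenever $f\in F^*$ and $f^{-1}\notin\mo$. Choose
$t\in M$ with $t/f\notin A$. If $\mu(t/f)\neq 0$, then $f/t\in M$, and
$f=t\cdot(f/t)\in A$. Otherwise $\mu(f)=\mu(t)\neq 0$, and $f^{-1}\notin M$
forces $f\in M$. This proves the claim.

Thus $\mo$ is a valuation ring with maximal ideal $A\neq 0$. If $u$ is a unit,
neither $u$ nor $u^{-1}$ is in $M$, so $\mu(u)=0$. If $\tau\in Z(\mu)$ and
$t\in M$, then $\mu(t)\tau(1+t)=\mu(1+t)\tau(t)=0$ by Lemma~\ref{lemm:tsen}.
So $\tau$ vanishes on $U\supset 1+A$.
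\end{proof}

\begin{prop}
\label{prop:pair}
If $\mu,\tau\in\G^a_F$ commute, then $a\mu+b\tau$ is rigid for some nonzero
$(a,b)\in\Z_\ell^2$.
\end{prop}

\begin{proof}
Write $[f]=(\mu(f),\tau(f))\in\Q_\ell^2$. Lemma~\ref{lemm:tsen}, applied to
$k(g/f)$, shows that
\begin{itemize}
\item[$(*)$] if $[f]\neq[g]$, then $[h]$ lies on the line through $[f]$ and
$[g]$ for every nonzero $h\in kf+kg$.
\end{itemize}
Call $t\neq 0,-1$ {\em exceptional} if $[1]=0$, $[t]$ and $[1+t]$ are
distinct. It suffices to show that the vectors $[t]$, for exceptional $t$, are
all proportional. Indeed, a nonzero linear form vanishing on them then gives a
rigid combination.

Suppose that $t,y$ are exceptional and $[t],[y]$ are independent. By $(*)$ we
can choose coordinates $(z_0:z_1:z_2)$ on the projective closure of
$\Q_\ell^2$ so that
\begin{gather*}
[1]=(1:0:0),\qquad [t]=(0:1:0),\qquad [y]=(0:0:1),\\
[1+t]=(1:1:0),\qquad [1+y]=(1:0:1).
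\end{gather*}
By $(*)$, two ways of writing an element as a sum place it on two lines. From
$(1+t)+y=(1+y)+t$ we get $[1+t+y]=(1:1:1)$. From $t+y=(1+t+y)-1$ we then get
$[t+y]=(0:1:1)$.

We show by induction that $[n+t]=(n:1:0)$ for all integers $n\ge 0$. Assume
this for $n$. The equality
$$
(n+t)+(1+y)=(n+1)\cdot 1+(t+y)
$$
places $[n+1+t+y]$ on the lines $z_0=nz_1+z_2$ and $z_1=z_2$, so it is
$(n+1:1:1)$. Next,
$$
(n+1+t+y)-y=(n+1)\cdot 1+t
$$
places $[n+1+t]$ on the lines $z_0=(n+1)z_1$ and $z_2=0$. This completes the
induction. For $n=p$ we obtain $(p:1:0)=[t]=(0:1:0)$, which is false over
$\Q_\ell$.
\end{proof}

\section{Rigid maps and divisors}
\label{sect:div}

\begin{prop}
\label{prop:div}
A nonzero $\mu\in\G^a_K$ lies in $\I^a_\nu$ for some divisorial $\nu$ iff
$Z(\mu)$ has rank $\ge 3$.
\end{prop}

\begin{proof}
Necessity is Lemma~\ref{lemm:val}(2). Let $Z(\mu)$ have rank $\ge 3$. If $\mu$
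is rigid, the valuation given by Proposition~\ref{prop:rigid} is divisorial,
by Lemma~\ref{lemm:val}(1), and we are done.

Suppose that $\mu$ is not rigid. Choose $\tau_1,\tau_2\in Z(\mu)$ with
$\mu,\tau_1,\tau_2$ independent. Proposition~\ref{prop:pair} gives rigid
elements $\mu_i=a_i\mu+b_i\tau_i$, necessarily with $b_i\neq 0$. By
Proposition~\ref{prop:rigid} there are valuations $\nu_i$ with
$\mu_i\in\I^a_{\nu_i}$ and $\mu\in\D^a_{\nu_i}$. Since $\mu$ is not rigid,
$\D^a_{\nu_i}\neq\I^a_{\nu_i}$, so $\nu_i$ is divisorial. Since $\mu_1,\mu_2$
are independent, $\nu_1\neq\nu_2$. This contradicts Lemma~\ref{lemm:val}(3).
\end{proof}

From now on, $K$, $L$ and $\Phi$ are as in Theorem~\ref{thm:main}.

\begin{coro}
\label{coro:match}
The field $L$ is the function field of a surface. There is a bijection
$\nu\mapsto\nu'$ between the divisorial valuations of $K$ and of $L$ such that
$$
\Phi(\nu)\in\Z_\ell^*\cdot\nu'\quad\text{and}\quad
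\Phi(\D^a_\nu)=\D^a_{\nu'}.
$$
\end{coro}

\begin{proof}
Let $n$ be the transcendence degree of $L/k'$. By Lemma~\ref{lemm:rank},
$\G^a_K$ contains two independent commuting elements. Hence so does $\G^a_L$,
and $n\ge 2$ by Lemma~\ref{lemm:tsen}. If $n\ge 3$, then $\G^a_L$, and hence
$\G^a_K$, has a liftable subgroup of rank $3$. Two independent elements of the
latter subgroup lie in $\I^a_{\nu_1}$ and $\I^a_{\nu_2}$, for distinct
divisorial $\nu_1,\nu_2$, by Proposition~\ref{prop:div}. As they commute, they
lie in $\D^a_{\nu_1}\cap\D^a_{\nu_2}=0$, a contradiction. So $n=2$. Now apply
Proposition~\ref{prop:div} and Lemma~\ref{lemm:val} to both fields.
\end{proof}

The situation is now symmetric in $K$ and $L$.

\begin{lemm}
\label{lemm:rat}
If the center of a divisorial valuation $\nu$ on some model of $K$ is a point,
then $\LL_{\nu'}$ is a rational function field over $k'$.
\end{lemm}

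\begin{proof}
By (F2), $\nu=\ord_C$ for a curve $C\simeq\P^1$ on another model. Let
$q\in C$, and choose local parameters $s,t$ at $q$ such that $C$ is given by
$s=0$. The element $\tau_q\in\D^a_\nu$ defined by
$$
\tau_q(f)=\ord_q\big((fs^{-\nu(f)})|_C\big)
$$
lifts $\ord_q\in\G^a_{k(C)}$. Let $\nu_n$ be the monomial valuation on
$k[[s,t]]$ with $\nu_n(s)=\ell^n$ and $\nu_n(t)=1$. It defines a divisorial
valuation of $K$, since $s/t^{\ell^n}$ has transcendental residue. For
$f\neq 0$ regular at $q$ we have
$$
\nu_n(f)=\ell^n\nu(f)+\tau_q(f)\quad\text{as soon as }\ell^n>\tau_q(f).
$$
So $\nu_n\ra\tau_q$ in $\G^a_K$. Each $\Phi(\nu_n)$ is rigid, by
Corollary~\ref{coro:match}. Hence $\Phi(\tau_q)\in\D^a_{\nu'}$ is rigid, and
so is its image in $\G^a_{\LL_{\nu'}}$. By Proposition~\ref{prop:rigid}, this
image is a multiple of the order at a point of the smooth projective curve
with function field $\LL_{\nu'}$.

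By Lemma~\ref{lemm:genus}, the $\tau_q$ topologically generate
$\D^a_\nu/\I^a_\nu$. So the orders at points topologically generate
$\G^a_{\LL_{\nu'}}$, and the same lemma applies again.
\end{proof}

\section{$\ell$-adic analysis: pencils}
\label{sect:pencils}

In this section we show that $\varphi$ takes the pencil $x-a$, $a\in k$, of a
generating element to a pencil of the same kind in $L$.

\begin{lemm}
\label{lemm:finite}
Let $X$ and $Y$ be models of $K$ and $L$. There is a finite set $T\subset X$
with the following property: if $\nu'=\ord_D$ for a curve $D\subset Y$, then
the center of $\nu$ on $X$ is a curve or a point of $T$.
\end{lemm}

\begin{proof}
Choose algebraically independent $y_1,y_2\in L$. The map $(y_1,y_2)$ is
generically finite, so on almost all curves $D\subset Y$ one of $y_1,y_2$
restricts to a nonconstant function. It therefore suffices to fix
$y\in L\setminus k'$ and to treat the curves on which $y$ is nonconstant.

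Let $g_1,g_2\in k'[y]$ be coprime quartic polynomials without multiple roots.
Choose $f_1,f_2\in K^*$ with $\varphi(f_i)\equiv g_i$ modulo $\ell$-th powers.
Let $T$ be the set of points of $X$ which lie on two distinct curves occurring
in $\dv(f_1)$ or $\dv(f_2)$.

Suppose that $y$ is nonconstant on $D$ and that the center of $\nu$ is a point
$q\notin T$. At most one of these curves passes through $q$. So there is a
pair $(i,j)\not\equiv(0,0)\bmod\ell$ such that $f_1^if_2^j$ has order
divisible by $\ell$ along every curve through $q$. By Lemma~\ref{lemm:ufd},
$\D^a_\nu$ maps $f_1^if_2^j$ into $\ell\Z_\ell$. Hence $\D^a_{\nu'}$ maps
$g=g_1^ig_2^j$ into $\ell\Z_\ell$, and $g|_D$ is an $\ell$-th power.

Thus $k'(D)$ contains a copy of $k'(y,\sqrt[\ell]{g})$. This is the function
field of a cyclic cover of $\P^1$ of degree $\ell$ with at least four branch
points. By the Hurwitz formula its genus $\mathsf g$ satisfies
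$2{\mathsf g}-2\ge-2\ell+4(\ell-1)\ge 0$. But $k'(D)$ is rational by
Lemma~\ref{lemm:rat}, and this contradicts L\"uroth's theorem.
\end{proof}

\begin{lemm}
\label{lemm:fibers}
Let $E\subset K$ be one-dimensional and algebraically closed in $K$, and let
$f\in\hat K^*$. Suppose that on some model $X$ there are infinitely many
curves $C$ such that $\ord_C$ is nontrivial on $E$ and $\D^a_{\ord_C}$ kills
$f$. Then $f\in\hat E^*$.
\end{lemm}

\begin{proof}
After blowing up, $E=k(B)$ for a morphism $X\ra B$ to a smooth curve, and the
curves $C$ are components of fibers. Choose $g\in K^*$ congruent to $f$ modulo
$\ell$-th powers. For almost all of our curves, $g$ is a unit along $C$, and
then $g|_C$ is an $\ell$-th power.

We claim that $g\in E^*(K^*)^\ell$. We may assume that
$\tilde K=K(\sqrt[\ell]{g})$ has degree $\ell$ over $K$. Almost all of our
valuations $\ord_C$ split in $\tilde K$. So the normalization of $X$ in
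$\tilde K$ has infinitely many reducible fibers over $B$. By (F3), the
algebraic closure $\tilde E$ of $E$ in $\tilde K$ is larger than $E$. The
group ${\rm Gal}(\tilde K/K)$ acts on $\tilde E$ with fixed field $E$. Hence
$\tilde E=E(\sqrt[\ell]{e})$ for some $e\in E^*$, and
$\tilde K=K(\sqrt[\ell]{e})$. The claim follows by Kummer theory.

So $f=e_0f_1^\ell$ with $e_0\in E^*$ and $f_1\in\hat K^*$. On almost all of
our curves, $e_0$ is a nonzero constant. Therefore $f_1$ again satisfies the
hypothesis. Iterating, we find $f=\prod_n e_n^{\ell^n}\in\hat E^*$.
\end{proof}

\begin{defn}
A {\em companion} of a generating element $x\in K$ is a triple
$(x',\al_x,\eps_x)$, consisting of a generating element $x'\in L$, a bijection
$\al_x:k\ra k'$ with $\al_x(0)=0$ and $\al_x(1)=1$, and a unit
$\eps_x\in\Z_\ell^*$, such that
\begin{equation}
\label{eqn:comp}
\varphi(x-a)=(x'-\al_x(a))^{\eps_x}\ \text{ in }\hat L^*,
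\quad\text{for all }a\in k.
\end{equation}
\end{defn}

\begin{prop}
\label{prop:pencil}
Every generating $x\in K$ has a companion.
\end{prop}

\begin{proof}
Put $E=k(x)$. Choose a model $X$ on which $x$ is a morphism to $\P^1$, any
model $Y$ of $L$, and $T$ as in Lemma~\ref{lemm:finite}. By (F3), there is a
cofinite set $S\subset k$ such that the fiber over each $c\in S$ is
irreducible and misses $T$. Let $\nu_c$ be the order along this fiber, taken
with its reduced structure.

\medskip
{\em Step 1. Fibers correspond to curves on $Y$.}
Take distinct $a,b\in S$ and put $f=(x-a)/(x-b)$. This function is a unit at
all points of $T$, and along all curves on $X$ other than the fibers over $a$
and $b$. By Lemma~\ref{lemm:finite}, for curves $D\subset Y$ we have
\begin{equation}
\label{eqn:supp}
\ord_D(\varphi(f))\neq 0\iff\ord_D\in\{\nu_a',\nu_b'\}.
\end{equation}
If the centers of both $\nu_a'$ and $\nu_b'$ on $Y$ were points, all these
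orders would vanish. Lemma~\ref{lemm:ufd} would then give
$\nu_a'(\varphi(f))=0$, whereas $\nu_a(f)\neq 0$. So, after removing at most
one element from $S$, we have $\nu_c'=\ord_{D_c}$ for every $c\in S$, with
distinct curves $D_c\subset Y$.

\medskip
{\em Step 2. The curves $D_c$ lie in the fibers of a function.}
Fix $a,b\in S$ and $f$ as above. By \eqref{eqn:supp}, the divisor of
$\varphi(f)$ on $Y$ is $e_aD_a-e_bD_b$, with nonzero $e_a,e_b\in\Z_\ell$. It is
principal modulo $\ell^n$ for every $n$, so its intersection number with every
curve is zero. Let $d_a,d_b>0$ be the degrees of $D_a,D_b$ in a projective
embedding. Then $e_ad_a=e_bd_b$, and so $d_bD_a-d_aD_b$ is numerically
trivial. By (F4), there are $h\in L\setminus k'$ and $N\ge 1$ with
$\dv(h)=N(d_bD_a-d_aD_b)$. Thus
$$
u:=\varphi(f)^{Nd_b}\,h^{-e_a}\in\hat L^*
$$
has order zero along every curve on $Y$.

Let $c\in S\setminus\{a,b\}$. We claim that $h$ is constant on $D_c$.
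Otherwise $h|_{D_c}$ vanishes at a point of the normalization of $D_c$, lying
over some $q\in Y$. Lift the order at this point to $\tau\in\D^a_{\nu_c'}$.
Then $\tau(h)\neq 0$. Since $\tau$ vanishes on $1+\mm_q$, we have $\tau(u)=0$
by Lemma~\ref{lemm:ufd}. Since $f$ is a nonzero constant on the fiber over
$c$, it is killed by $\D^a_{\nu_c}$, and so $\tau(\varphi(f))=0$. These three
relations are incompatible, which proves the claim.

\medskip
{\em Step 3. The subfields correspond.}
Let $E'$ be the algebraic closure of $k'(h)$ in $L$. By Step 2, $\nu_c'$ is
nontrivial on $E'$ for almost all $c$. Each element of $E^*$ is killed by
$\D^a_{\nu_c}$ for almost all $c$, and each element of $E'^*$ is killed by
$\D^a_{\nu_c'}$ for almost all $c$. Lemma~\ref{lemm:fibers}, applied in $L$
and in $K$, gives
$$
\varphi(\hat E^*)=\hat E'^*.
$$

\medskip
{\em Step 4. The points correspond.}
Let $B'$ be the smooth projective curve with function field $E'$. For
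$c\in\P^1(k)$, choose a divisorial $\nu$ whose restriction to $E$ is a positive
multiple of $\ord_c$. By Step 3, $\nu'$ is nontrivial on $E'$. So it restricts
to a positive multiple of $\ord_{c'}$, for some $c'\in B'$. Hence
$$
\ord_{c'}\circ\varphi=\eps_c\cdot\ord_c\quad\text{on }\hat E^*,
$$
with $\eps_c\in\Q_\ell^*$. As both orders map onto $\Z_\ell$, the factor
$\eps_c$ is a unit. The same argument applies starting from a point of $B'$,
and orders at distinct points are not proportional. Thus $c\mapsto c'$ is a
bijection $\P^1(k)\ra B'$.

By Lemma~\ref{lemm:genus}, $B'$ is rational. Let $x'$ be the coordinate on
$B'$ with values $0,1,\infty$ at $0',1',\infty'$, and put $\al_x(c)=x'(c')$.
For $c\in k$, the divisor of $\varphi(x-c)$ on $B'$ is
$\eps_c\,c'-\eps_\infty\,\infty'$. It has degree zero, so $\eps_c=\eps_\infty$.
With $\eps_x:=\eps_\infty$, the two sides of \eqref{eqn:comp} have the same
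orders at all points of $B'$. By Lemma~\ref{lemm:genus} they are equal.
\end{proof}

\section{Proof}
\label{sect:proof}

We now deduce Theorem~\ref{thm:main} from Proposition~\ref{prop:pencil}.
Valuations extend uniquely to perfect closures. For divisorial $\nu$,
$f\in K^{\perf}$ and $a\in k$, write $f(\nu)=a$ if $\nu(f-a)>0$; similarly for
$L$.

For $x\in K\setminus k$, we have $x(\nu)=a$ iff $\nu(x-a)\neq 0$ and
$\nu(x-b)=0$ for all $b\neq a$. So \eqref{eqn:comp} implies that, for every
companion of a generating $x$,
\begin{equation}
\label{eqn:value}
x(\nu)=a\iff x'(\nu')=\al_x(a).
\end{equation}

\medskip
{\em Step 1. Multiplication.}
Let $x$, $y$ and $z=xy$ be generating, with $x,y$ algebraically independent,
and choose any companions for them. We claim that
\begin{equation}
\label{eqn:mult}
\al_x\text{ is multiplicative},\qquad
\eps_x/\eps_y\in p'^{\,\Z},\qquad
\al_y=\al_x^{\eps_x/\eps_y},
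\end{equation}
where powers of maps are taken pointwise.

For any $a,b\in k$ there is a divisorial $\nu$ with $x(\nu)=a$ and $y(\nu)=b$:
blow up the point $(a,b)$ of the plane, and extend the resulting valuation of
$k(x,y)$ to $K$. Then $z(\nu)=ab$. By \eqref{eqn:comp},
$$
x'^{\,\eps_x}\,y'^{\,\eps_y}=z'^{\,\eps_z}\quad\text{in }\hat L^*.
$$
Apply $\nu'$ to this equation, for $(a,b)=(0,1)$. By \eqref{eqn:value},
$\nu'(x')$ and $\nu'(z')$ are positive and $\nu'(y')=0$. So $\eps_x/\eps_z$ is
a positive rational number, and likewise $\eps_y/\eps_z$. Write
$(\eps_x:\eps_y:\eps_z)=(m:n:r)$, with positive integers such that
$\gcd(m,n,r)=1$. Since $\hat L^*$ is torsion free and contains $L^*/k'^*$, we
get an equation in the field $L$:
$$
x'^{\,m}y'^{\,n}=\kappa\,z'^{\,r},\qquad\kappa\in k'^*.
$$
Evaluating it by means of \eqref{eqn:value} gives
$$
\al_x(a)^m\,\al_y(b)^n=\kappa\,\al_z(ab)^r\quad\text{for all }a,b\in k.
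$$
The case $a=b=1$ shows that $\kappa=1$. The cases $a=1$ and $b=1$ then show
that $\al_x^m$, $\al_y^n$ and $\al_z^r$ are one and the same map $\chi$, and
the general case says that $\chi$ is multiplicative.

As $\al_x,\al_y,\al_z$ are bijections, the number of $m$-th, of $n$-th, and of
$r$-th roots of unity in $k'$ is in each case $|\chi^{-1}(1)|$. So $m,n,r$ have
the same prime-to-$p'$ part, which must be $1$. Since Frobenius is an
automorphism of $k'$, this proves \eqref{eqn:mult}.

\medskip
{\em Step 2. Addition.}
Let $(x',\al_x,\eps_x)$ be a companion of a generating $x$. Then
$$
(1-x',\ \ a\mapsto 1-\al_x(1-a),\ \ \eps_x)
$$
is a companion of $1-x$. Choose a point of a model at which $x$ is regular and
different from $0,1$, and take $y$ as in Lemma~\ref{lemm:gener}. Step 1
applies to both pairs $(x,y)$ and $(1-x,y)$, with the same companion of $y$
and the same exponent $\eps_x/\eps_y$. Comparing the two expressions for
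$\al_y$, we find
$$
\al_x(1-a)=1-\al_x(a).
$$
By multiplicativity, $\al_x(a-b)=\al_x(a)-\al_x(b)$ for $a\neq 0$. This also
holds for $a=0$, because a multiplicative bijection sends $-1$ to $-1$. Thus
$\al_x$ is an isomorphism of fields. In particular, $p=p'$.

\medskip
{\em Step 3. Normalization.}
Fix one generating $x_0$ with a companion $(x_0',\al,\eps)$. Let $x$ be any
generating element, with any companion. By Lemma~\ref{lemm:gener}, there is a
$y$ such that Step 1 applies to both $(x,y)$ and $(x_0,y)$. Hence
$\eps_x/\eps\in p^{\Z}$ and $\al=\al_x^{\eps_x/\eps}$. Put
$$
\tilde x:=x'^{\,\eps_x/\eps}\in L^{\perf}.
$$
Since $p\in\Z_\ell^*$, elements of $(L^{\perf})^*$ have classes in $\hat L^*$.
By \eqref{eqn:comp} and \eqref{eqn:value},
\begin{equation}
\label{eqn:norm}
\varphi(x)=\tilde x^{\,\eps},\qquad\text{and}\qquad
x(\nu)=a\iff\tilde x(\nu')=\al(a).
\end{equation}

\medskip
{\em Step 4. The isomorphism.}
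Let $R$ be the set of pairs $(f,\tilde f)\in K^{\perf}\times L^{\perf}$ such
that, for all divisorial $\nu$ and all $a\in k$,
$$
f(\nu)=a\iff\tilde f(\nu')=\al(a).
$$
Let $(f_1,\tilde f_1),\dots,(f_n,\tilde f_n)\in R$. Let $P$ be a polynomial
over $k$, and $P^\al$ its image under $\al$. We claim that
$$
P(f_1,\dots,f_n)=0\iff P^\al(\tilde f_1,\dots,\tilde f_n)=0.
$$
Suppose that $P(f_1,\dots,f_n)\neq 0$. Blowing up a general point of a model
of $K$, we obtain a divisorial $\nu$ with $f_i(\nu)=a_i\in k$ and
$P(a_1,\dots,a_n)\neq 0$. Then $P^\al(\tilde f_1,\dots,\tilde f_n)$ has the
value $\al(P(a_1,\dots,a_n))\neq 0$ at $\nu'$, so it is nonzero. The converse
follows in the same way from a model of $L$.

Therefore $f\mapsto\tilde f$ extends to an isomorphism $\iota$ from the field
generated over $k$ by the first components of $R$ onto the field generated
over $k'$ by the second components. Both fields are perfect, because $R$ is
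closed under $p$-th roots. By \eqref{eqn:norm}, the first contains all
generating elements of $K$. So it is $K^{\perf}$, by Lemma~\ref{lemm:gener}.

Now let $w\in L$ be generating. Proposition~\ref{prop:pencil}, applied to
$\Phi^{-1}$, gives it a companion $(x,\beta,\delta)$. Then
$(w,\beta^{-1},\delta^{-1})$ is a companion of $x$. By Step 3, the second
field contains $w^{p^j}$ for some $j\in\Z$, and hence contains $w$. So it is
$L^{\perf}$.

\medskip
{\em Step 5. Conclusion.}
By \eqref{eqn:norm}, $\varphi(f)=\iota(f)^\eps$ for all generating $f$, hence
for all $f\in K^*$. This says that $\eps\Phi$ is induced by $\iota$. Since $K$
is finitely generated over $k$, we have $\iota(K)\subset L^{1/p^n}$ for some
$n$. This extension is finitely generated and purely inseparable, hence
finite, and Frobenius identifies $L^{1/p^n}$ with $L$.
Theorem~\ref{thm:main} is proved. \qed

\end{document}
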